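\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ch}{\operatorname{ch}}

\title{A short proof of the mod $p$ decompositions of looped symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaji, Ohsita and Theriault decomposed the loop spaces of the compact, irreducible,
simply-connected symmetric spaces $G/H$ at quasi-regular primes $p\geq 5$. We give an
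elementary proof of their theorem, by exchanging factors between splittings of $H$ and
of $G$. It needs neither the Cohen--Neisendorfer construction nor the cohomology rings
of the exceptional symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

A product decomposition reduces questions about the homotopy groups of a space to the
same questions about its factors. Such decompositions are easiest to find for an
$H$-space localized at a prime $p$, and compact Lie groups are the oldest examples.
Serre~\cite{Serre} split the classical groups into spheres at large primes, and
Harris~\cite{Harris} split off certain subgroups at all odd primes. Mimura and
Toda~\cite{MT} determined when a simple group is \emph{quasi-$p$-regular}, meaning that
it splits into spheres and certain sphere bundles over spheres. With
Nishida~\cite{MNT} they went on to the groups without $p$-torsion. The loops on Stiefel
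manifolds and related spaces were later decomposed by Beben~\cite{Beben} and by Grbi\'c
and Zhao~\cite{GZ}.

Now let $G/H$ be a compact, irreducible, simply-connected symmetric space, with $G$
quasi-$p$-regular and $p\geq 5$. Kaji, Ohsita and
Theriault~\cite[Theorems 5.4 and 5.8]{KOT} expressed $\Omega(G/H)$ as an explicit
$p$-local product of spheres, looped spheres and looped sphere bundles. We give a
simpler proof of this result, which appears below as Theorems~\ref{classical}
and~\ref{exceptional}. Every space and prime in their tables is covered. One row of
their classical table is false as printed, and we prove the corrected statement; see
Remark~\ref{compare}.

As in~\cite{KOT}, the aim is to replace the map $\varphi$ in the fibration
\[
\Omega(G/H)\longrightarrow H\stackrel{\varphi}{\longrightarrow}G
\]
by a product of maps whose fibres can be recognized. In~\cite{KOT}, $\varphi$ is
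compressed to generating subcomplexes, both groups are rebuilt from these by the
construction of Cohen and Neisendorfer~\cite{CN}, and eight types of maps between the
new $H$-spaces are analyzed. The same construction is used in~\cite{HKMO} to decompose
representations.

Our observation is that the given multiplications suffice, provided the splittings of
$H$ and $G$ are treated like bases of vector spaces. If a factor of $H$ has the same
image in homology as a factor of $G$, we use it \emph{in place of} that factor, and
there is nothing to compress. A redundant sphere in $H$ is made null in $G$ by
subtracting a multiple of another sphere. Only two types of maps survive. The exchange
requires $\varphi$ to have maximal rank on cohomology generators. In~\cite{KOT} this is
extracted from the known cohomology of each exceptional space and from a calculation
with the Weyl group of $E_7$. Here it follows from a finiteness argument and one table
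of power sums.

Section~\ref{sec:method} contains two splitting lemmas, and Section~\ref{sec:quasi}
carries out the exchange. Section~\ref{sec:cases} applies it to Cartan's list, and
Section~\ref{sec:exp} reads off the exponents.

\section{Splitting a homomorphism}\label{sec:method}

Throughout, $p\geq5$, spaces and maps are localized at $p$, and cohomology has
coefficients in $\Z_{(p)}$ unless others are shown. We do not distinguish a connected Lie
group from a finite cover of degree prime to $p$.

Let $X$ be a connected simple space whose cohomology is an exterior algebra on finitely
many generators of odd dimensions $2d-1$. The numbers $d$, listed with multiplicity, are
the \emph{degrees} of $X$. Writing $Q$ for indecomposables, put
\[
P_d(X)=\mathrm{Hom}(QH^{2d-1}(X),\Z_{(p)}),\qquad P(X)=\textstyle\bigoplus_d P_d(X).
\]
The functor $P$ takes products to direct sums and the multiplication of an $H$-space to
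addition. There is a Hurewicz homomorphism $\pi_{2d-1}(X)\to P_d(X)$.

Call a finite family of maps $f_i\colon X_i\to X$ between such spaces a \emph{basis} of
$X$ if it induces an isomorphism $\bigoplus_i P(X_i)\to P(X)$. Some $X_i$ may be points.
For example, the inclusions of the factors of a product form a basis.

\begin{Lem}\label{product}
Let $\varphi\colon H\to G$ be an inclusion of compact connected Lie groups, with bases
$f_i\colon X_i\to H$ and $g_i\colon Y_i\to G$, $1\le i\le r$. If there are maps
$\psi_i\colon X_i\to Y_i$ with $\varphi f_i\simeq g_i\psi_i$, then
$\Omega(G/H)\simeq\prod_i\fib(\psi_i)$, where $\fib$ denotes the homotopy fibre.
\end{Lem}

\begin{proof}
Define $f\colon\prod X_i\to H$ by $f(x_1,\dots,x_r)=f_1(x_1)\cdots f_r(x_r)$, and define
$g$ likewise. Since $P(f)$ is an isomorphism, $f^*$ is a surjection between free modules
of the same finite rank. So $f$ is a homotopy equivalence, and so is $g$. As $\varphi$ is
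a homomorphism, $\varphi f\simeq g\circ\prod\psi_i$.
\end{proof}

The second lemma is standard.

\begin{Lem}\label{section}
Let $F\to E\to B$ be a homotopy fibration. Assume that these spaces, and the loop spaces
appearing in the relevant part below, are connected.
\begin{itemize}
\item[(a)] If there is a section and $E$ is an $H$-space, then $E\simeq F\times B$.
\item[(b)] If there is a section, then $\Omega E\simeq\Omega F\times\Omega B$.
\item[(c)] If $F\to E$ is null homotopic, then $\Omega B\simeq F\times\Omega E$.
\end{itemize}
\end{Lem}

\begin{proof}
In (a), the product of the section and the fibre inclusion is an isomorphism on homotopy
groups. For (b) and (c), apply (a) to $\Omega F\to\Omega E\to\Omega B$ and to
$\Omega E\to\Omega B\to F$.
\end{proof}

\section{Exchanging factors at quasi-regular primes}\label{sec:quasi}

For $d\geq2$, let $B_d=B(2d-1,2d+2p-3)$ be the total space of the sphere bundle
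\[
S^{2d-1}\stackrel{\iota}{\longrightarrow}B_d\stackrel{q}{\longrightarrow}S^{2d+2p-3}
\]
of~\cite{MT}, whose characteristic element is a generator $\alpha_1$ of
$\pi_{2d+2p-4}(S^{2d-1})\cong\Z/p$. It has \emph{lower degree} $d$ and \emph{upper degree}
$d+p-1$, and the Steenrod operation $\cP^1$ carries the lower mod $p$ generator to the upper
one. A \emph{block} is an odd sphere or a space $B_d$. We need two classical results.

\begin{Thm}[Mimura--Toda~\cite{MT}]\label{MT}
Let $G$ and $p$ be as in the table.
\[
\begin{array}{|l|l|l|}\hline
G&\text{degrees}&p\\ \hline
\SU(n)&2,3,\dots,n&p>n/2\\
\Sp(n),\ \Spin(2n+1)&2,4,\dots,2n&p>n\\
G_2&2,6&p\ge5\\
F_4&2,6,8,12&p\ge5\\
E_6&2,5,6,8,9,12&p\ge5\\
E_7&2,6,8,10,12,14,18&p\ge11\\
E_8&2,8,12,14,18,20,24,30&p\ge11\\ \hline
\end{array}
\]
Then $G$ is homotopy equivalent to a product of blocks, one for each congruence class
modulo $p-1$ that contains a degree of $G$. \qed
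\end{Thm}

The degrees in each row are distinct, include $2$, and are at most $3p-3$. In particular,
$d\le 2p-2$ whenever $B_d$ is a block of $G$.

\begin{Thm}[{Toda~\cite[Theorem 13.4]{Toda}}]\label{Toda}
Let $n\ge2$ and $0<t<2p(p-1)-2$. The group $\pi_{2n-1+t}(S^{2n-1})$ is $\Z/p$ if
$t=2i(p-1)-1$ with $1\le i<p$, or if $t=2i(p-1)-2$ with $n\le i<p$. Otherwise it is
zero. \qed
\end{Thm}

\begin{Lem}\label{groups}
Let $G$ be as in Theorem~\ref{MT} and let $d\le 2p-2$.
\begin{itemize}
\item[(a)] The Hurewicz homomorphism $\pi_{2d-1}(G)\to P_d(G)$ is injective.
\item[(b)] If $B_d$ is a block of $G$, then $\pi_{2d+2p-4}(G)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) For $n\geq2$ we have $2(d-n)<4p-6$, so $\pi_{2d-1}(S^{2n-1})$ is torsion free by
Theorem~\ref{Toda}. Also $\pi_{2d}$ of an odd sphere is finite. The exact sequences of the
sphere bundles now show that $\pi_{2d-1}(G)$ is torsion free, and the Hurewicz
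homomorphism is a rational isomorphism.

(b) By Theorem~\ref{Toda}, $\pi_{2d+2p-4}(S^{2n-1})=0$ unless $n\equiv d \pmod{p-1}$. So
only the block $B_d$ can contribute. Its group is generated by $\iota\alpha_1$, which is
zero.
\end{proof}

Let $G$ be as in Theorem~\ref{MT}, and let $\varphi\colon H\to G$ be the inclusion of a
closed connected subgroup that is homotopy equivalent to a product of blocks. Call $d$
\emph{common} if it is a degree of both groups. Delete each common degree once from the
list for $H$ and once from the list for $G$. Write $\cA$ and $\cB$, respectively, for the
lists that remain.

\begin{Thm}\label{main}
Suppose that:
\begin{itemize}
\item[(i)] $\varphi_*\colon P_d(H)\to P_d(G)$ is onto for every common degree $d$;
\item[(ii)] $a\le p$ for every $a\in\cA$;
\item[(iii)] if $B_a$ is a block of $H$ and $a$ is not a degree of $G$, then $B_{a+p-1}$
and $B_{2a}$ are blocks of $G$.
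\end{itemize}
Then
\[
\Omega(G/H)\simeq\prod_{a\in\cA}S^{2a-1}\times\Omega Z,
\]
where $Z$ is the product of a copy of $B_b$ for each pair $\{b,b+p-1\}\subset\cB$ and a copy
of $S^{2b-1}$ for each $b\in\cB$ that lies in no such pair.
\end{Thm}

\begin{proof}
Start with the bases $f_X\colon X\to H$ and $g_Y\colon Y\to G$ given by the blocks. We
modify them until Lemma~\ref{product} applies.

\smallskip
\emph{Step 1: the blocks of $G$.}
If a block $Y$ has no common degree, take $\psi\colon *\to Y$, with fibre $\Omega Y$.
Otherwise let $d$ be the largest common degree of $Y$. Since $P_d(G)\cong\Z_{(p)}$, by (i)
there is a block $X$ of $H$ for which $P_d(X)\to P_d(G)$ is an isomorphism. Choose one
and call it the \emph{partner} of $Y$. Then $d$ is the largest degree of $X$. For if not,
$d+p-1>p$ would be a degree of $H$, hence common by (ii), and it would belong to $Y$. This
leaves three cases.

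\smallskip
\emph{Case 1: $X$ and $Y$ are both spheres, or $Y=B_{d-p+1}$.}
In the second situation let $y\in H^*(G;\F_p)$ be the lower generator of $Y$. The upper
generator $\cP^1y$ has nonzero pullback to $X$, so $y$ does too. Thus in both situations
$X=Y$, and $\varphi f_X$ induces an isomorphism on $P_e$ for each degree $e$ of $Y$.
Replace $g_Y$ by $\varphi f_X$. We still have a basis of $G$, and we take $\psi$ to be the
identity. Its fibre is contractible.

\smallskip
\emph{Case 2: $X=S^{2d-1}$ and $Y=B_d$.}
The Hurewicz images of $\varphi f_X$ and $g_Y\iota$ both generate $P_d(G)$. By
Lemma~\ref{groups}(a), $\varphi f_X\simeq g_Y\iota u$ for a self-equivalence $u$ of
$S^{2d-1}$. Take $\psi=\iota u$. Its fibre is $\Omega S^{2b-1}$, where $b=d+p-1$.

\smallskip
\emph{Case 3: $X=B_a$ with $a=d-p+1$, and $d$ is the least degree of $Y$.}
Here $a$ is not a degree of $G$, so $a>2$. By (iii) and Lemma~\ref{groups},
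\[
Y=B_d,\qquad \pi_{2a-1}(G)=0,\qquad \pi_{4a+2p-4}(G)=0 .
\]
The first vanishing shows that $\varphi f_X$ factors through the two-cell complex
$X/S^{2a-1}$. The projection $q$ retracts this complex onto its bottom cell. We may
therefore identify it with $S^{2d-1}\vee S^{4a+2p-4}$ in such a way that $q$ collapses the
second summand. The second vanishing now shows that $\varphi f_X$ factors through $q$. As
in Case 2, we obtain $\varphi f_X\simeq g_Y\iota uq$. Take $\psi=\iota uq$. Its fibre $F$ lies
in a homotopy fibration
\begin{equation}\label{F}
S^{2a-1}\longrightarrow F\longrightarrow\Omega S^{2b-1},\qquad b=d+p-1 .
\end{equation}

\smallskip
\emph{Step 2: the unused blocks of $H$.}
Different blocks of $G$ have different partners, because their degrees are incongruent
modulo $p-1$. Each common degree $e$ occurs in exactly one partner $X$, and
$P_e(X)\to P_e(G)$ is an isomorphism. Hence the degrees of the unused blocks lie in $\cA$.
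Upper degrees exceed $p$, so by (ii) these blocks are spheres $f\colon S^{2a-1}\to H$ with
$a\le p$.

If $a$ is not a degree of $G$, then $\varphi f$ has Hurewicz image zero. If it is, then the
bottom cell $j\colon S^{2a-1}\to H$ of some partner maps to a generator of $P_a(G)$.
Replacing $f$ by $f-\lambda j$ for a suitable $\lambda\in\Z_{(p)}$ makes the Hurewicz image
of $\varphi f$ zero, and we still have a basis of $H$. In either event $\varphi f$ is null
homotopic by Lemma~\ref{groups}(a). Take $\psi\colon S^{2a-1}\to *$, with fibre $S^{2a-1}$.

\smallskip
\emph{Step 3: the fibres.}
By Lemma~\ref{product}, $\Omega(G/H)$ is the product of the fibres just listed. The list
$\cA$ consists of the numbers $a$ from Case 3 and Step 2. The list $\cB$ consists of the
degrees of the blocks without partners and the numbers $b$ from Cases 2 and 3, each of
the latter being alone in its congruence class. So it remains to split~\eqref{F}.

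We have $\pi_{2b-3}(S^{2a-1})=0$ by Theorem~\ref{Toda}, since $t=4p-6$ and $a>2$. Hence the
bottom cell of $\Omega S^{2b-1}$ lifts to $F$. As $F$ is a retract of the loop space
$\Omega(G/H)$, it is an $H$-space, and the lift extends to a map $\Omega S^{2b-1}\to F$.
The resulting self-map of $\Omega S^{2b-1}$ is the identity on $H^{2b-2}$. The cohomology
of $\Omega S^{2b-1}$ is a torsion free divided power algebra, so this self-map is an
equivalence. Thus~\eqref{F} has a section, and Lemma~\ref{section}(a) gives
$F\simeq S^{2a-1}\times\Omega S^{2b-1}$.
\end{proof}

\begin{Rem}
The idea of splitting~\eqref{F} by lifting the bottom cell comes
from~\cite[Lemma 4.2(4)]{KOT}. Postponing it until $F$ is known to be a retract of
$\Omega(G/H)$ removes the need for $H$-structures on the blocks. For the Cayley plane, a
fibration of this shape was constructed by Davis and Mahowald~\cite{DM}.
\end{Rem}

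\section{The symmetric spaces, case by case}\label{sec:cases}

Let $K$ be a compact connected Lie group without $p$-torsion. By Borel~\cite{Borel},
$H^*(BK)$ is a polynomial algebra, and suspension is a natural isomorphism
$QH^{2d}(BK)\to QH^{2d-1}(K)$. So condition (i) in degree $d$ is equivalent to:
\begin{equation}\label{test}
\text{some class in $H^{2d}(BG;\F_p)$ restricts to an indecomposable of $H^*(BH;\F_p)$.}
\end{equation}

\subsection{Classical cases}
We first reduce even orthogonal groups to odd ones. Let $\tau\colon S^{2l-1}\to\SO(2l)$ be
the characteristic map of the tangent bundle of $S^{2l}$. Its projection to $S^{2l-1}$ has
degree $\pm2$. So $\tau$ and the inclusion of $\SO(2l-1)$ multiply to the familiar
equivalence $S^{2l-1}\times\SO(2l-1)\simeq\SO(2l)$, and they form a basis. The map $\tau$ is
null in $\SO(2l+1)$, hence in $\SU(2l+1)$, and by stability in $\SU(2l)$.
Lemma~\ref{product} gives
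\begin{align}
\Omega(G/\SO(2l))&\simeq S^{2l-1}\times\Omega(G/\SO(2l-1)),\label{below}\\
\Omega(\SO(2l)/\SO(k))&\simeq \Omega S^{2l-1}\times\Omega(\SO(2l-1)/\SO(k)),\label{above}
\end{align}
where $G$ is $\SU(2l)$ or $\SO(N)$ with $N>2l$, and $k<2l$.

\subsubsection{Types $AI$, $AII$}
Let $p>n$, and consider $\SU(2n+1)/\SO(2n+1)$ and $\SU(2n)/\Sp(n)$. The even Chern classes
restrict to polynomial generators of $H^*(BH)$, so (i) holds. The list $\cA$ is empty, so
(ii) and (iii) are vacuous. The list $\cB$ is $3,5,\dots,2n+1$ in the first case and
$3,5,\dots,2n-1$ in the second. Theorem~\ref{main} gives $\Omega Z_n$ and $\Omega Z_{n-1}$
respectively, where
\[
Z_n=\prod_{i=1}^{n-\frac{p-1}{2}}B(4i+1,4i+2p-1)\times
\prod_{j=\max(1,\,n-\frac{p-3}{2})}^{\min(n,\,\frac{p-1}{2})}S^{4j+1}.
\]

Now let $p\ge n$. The obstruction to a section of
\[
\SU(2n-1)/\SO(2n-1)\longrightarrow\SU(2n)/\SO(2n-1)\longrightarrow S^{4n-1}
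\]
lies in $\pi_{4n-2}(Z_{n-1})$. This group vanishes, because $\pi_{4n-2}(S^{4j+1})=0$ by
Theorem~\ref{Toda}: here $t<4p$ and $t\equiv1\pmod4$. By Lemma~\ref{section}(b)
and~\eqref{below},
\[
\Omega(\SU(2n)/\SO(2n))\simeq S^{2n-1}\times\Omega S^{4n-1}\times\Omega Z_{n-1}
\simeq\Omega S^{2n}\times\Omega Z_{n-1},
\]
the last step being Serre's splitting of $\Omega S^{2n}$~\cite{Serre}.

\subsubsection{Types $CI$, $DIII$}
Let $p>n$, let $H=U(n)$, and let $G$ be $\Sp(n)$ or $\SO(2n+1)$. Up to a trivial summand, the
defining representation of $G$ restricts to $U\oplus\overline U$, where $U$ is that of
$U(n)$. Modulo decomposables $c_{2i}(U\oplus\overline U)\equiv2c_{2i}(U)$, so (i) holds. The
list $\cA$ consists of the odd numbers up to $n$, and $H$ is a product of spheres, so (ii)
and (iii) hold. The list $\cB$ consists of the even numbers in $(n,2n]$, no two of which
differ by $p-1$. Theorem~\ref{main} therefore settles type $CI$. It also settles type
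$DIII$, since $\SO(2n)/U(n)=\SO(2n-1)/U(n-1)$.

\subsubsection{Types $AIII$, $BDI$, $CII$}
Grassmannians reduce to Stiefel manifolds, as in~\cite{KOT}. Let $G(N)$ be $U(N)$, $\SO(N)$
or $\Sp(N)$, and let $2k\le N$. Then $G(k)$ is conjugate in $G(N)$ to a subgroup of
$G(N-k)$, so the fibre inclusion $G(k)\to G(N)/G(N-k)$ is null homotopic. By
Lemma~\ref{section}(c),
\begin{equation}\label{Grass}
\Omega\bigl(G(N)/(G(k)\times G(N-k))\bigr)\simeq G(k)\times\Omega(G(N)/G(N-k)).
\end{equation}
The Stiefel manifolds we need can be split directly; compare~\cite{Beben,GZ}. Let $K_n$ be
$U(n)$, $\Sp(n)$ or $\SO(2n+1)$, and let $c=2,4,4$ respectively, so that
$K_n/K_{n-1}\simeq S^{cn-1}$. Put $W_{n,m}=K_n/K_{n-m}$, with $m<n$ in the unitary case.

\begin{Lem}\label{Stiefel}
Suppose that $c(m-1)<2p-2$, or that $K_n=\SO(2n+1)$, $n=p$ and $2m=p+1$. Then
$\Omega W_{n,m}\simeq\prod_{j=n-m+1}^{n}\Omega S^{cj-1}$.
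\end{Lem}

\begin{proof}
By induction on $m$ and Lemma~\ref{section}(b), it suffices to find a section of
$W_{n-1,m-1}\to W_{n,m}\to S^{cn-1}$. The obstruction lies in
\[
\pi_{cn-2}(W_{n-1,m-1})\cong\bigoplus_{j=n-m+1}^{n-1}\pi_{cn-2}(S^{cj-1}).
\]
Under the first hypothesis this group is zero by Theorem~\ref{Toda}.

Under the second it is $\Z/p$, generated by $\alpha_1$ on the bottom cell $S^{2p+1}$. If the
obstruction were nonzero, this generator would die in $W_{n,m}$, and $\cP^1$ would be
nonzero on $H^{2p+1}(W_{n,m};\F_p)$. Let $x_{2k+1}\in H^*(K_n;\F_p)$ be the suspension of the
Chern class $c_{k+1}$ of the defining representation. Then $H^*(W_{n,m};\F_p)$ embeds in
$H^*(K_n;\F_p)$ with bottom class $x_{2p+1}$~\cite{Borel}, and
$\cP^1x_{2k+1}=kx_{2k+2p-1}$~\cite{BS}. For $k=p$ this is zero, so the obstruction vanishes.
\end{proof}

In the Grassmannian rows of the table below, $m<p$ for $AIII$ and $2m<p$ for $CII$. For
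$BDI$, either $2m<p$, or $n=p$ and $2m=p+1$. In every case Theorem~\ref{MT} and the
splitting of $\SO(2l)$ show that the factor $G(k)$ in~\eqref{Grass} is a product of
spheres. Lemma~\ref{Stiefel} decomposes the other factor, after~\eqref{below}
and~\eqref{above} have been applied in type $BDI$. We have proved the following.

\begin{Thm}\label{classical}
Let $p\ge5$. Put $S(m)=\prod_{j=1}^{m}S^{4j-1}$ and
$L(n,m)=\prod_{j=n-m+1}^{n}\Omega S^{4j-1}$, and let $Z_n$ be as above. Then $\Omega(G/H)$ has
the $p$-local homotopy type shown, where $\dag$ means $2m\le n$ and $\ddag$ means $2m\le n+1$.
\begin{center}\footnotesize\renewcommand{\arraystretch}{1.7}
$\begin{array}{|l|l|l|l|}\hline
\text{Type}&G/H&p&\Omega(G/H)\\ \hline
AI&\SU(2n+1)/\SO(2n+1)&p>n&\Omega Z_n\\
&\SU(2n)/\SO(2n)&p\ge n&\Omega S^{2n}\times\Omega Z_{n-1}\\ \hline
AII&\SU(2n)/\Sp(n)&p>n&\Omega Z_{n-1}\\ \hline
AIII&\frac{U(n)}{U(m)\times U(n-m)}\quad\dag&p>n/2&
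\prod_{j=1}^{m}S^{2j-1}\times\prod_{j=n-m+1}^{n}\Omega S^{2j-1}\\ \hline
BDI&\frac{\SO(2n+1)}{\SO(2m)\times\SO(2(n-m)+1)}\quad\dag&p\ge n&
S(m-1)\times S^{2m-1}\times L(n,m)\\
&\frac{\SO(2n+1)}{\SO(2m-1)\times\SO(2(n-m)+2)}\quad\ddag&p\ge n&
S(m-1)\times S^{2(n-m)+1}\times L(n,m)\\
&\frac{\SO(2n+2)}{\SO(2m+1)\times\SO(2(n-m)+1)}\quad\dag&p\ge n&
S(m)\times\Omega S^{2n+1}\times L(n,m)\\
&\frac{\SO(2n+2)}{\SO(2m)\times\SO(2(n-m)+2)}\quad\ddag&p\ge n&
S(m-1)\times S^{2m-1}\times S^{2(n-m)+1}\times\Omega S^{2n+1}\times L(n,m)\\ \hline
CI&\Sp(n)/U(n)&p>n&
\prod_{j=0}^{\lfloor(n-1)/2\rfloor}S^{4j+1}\times
\prod_{j=\lfloor(n+2)/2\rfloor}^{n}\Omega S^{4j-1}\\ \hline
CII&\frac{\Sp(n)}{\Sp(m)\times\Sp(n-m)}\quad\dag&p>n&S(m)\times L(n,m)\\ \hline
DIII&\SO(2n)/U(n)&p\ge n&
\prod_{j=0}^{\lfloor(n-2)/2\rfloor}S^{4j+1}\times
\prod_{j=\lfloor(n+1)/2\rfloor}^{n-1}\Omega S^{4j-1}\\ \hline
\end{array}$
\end{center}
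\qed
\end{Thm}

\begin{Rem}\label{compare}
The table in~\cite[Theorem 5.4]{KOT} has a separate row for $\SU(4n+2)/\SO(4n+2)$ at
$p=2n+1$, with the entry
\[
\textstyle\prod_{i=1}^{n-1}\Omega B(4i+1,4i+2p-1)\times\Omega S^{8n+1}\times\Omega S^{8n+3}.
\]
This cannot be right. It has no rational homotopy in odd dimensions, whereas
by~\eqref{below} the loop space has $S^{4n+1}$ as a factor. Our second row gives the correct
answer, $\Omega S^{4n+2}\times\prod_{i=1}^{n}\Omega B(4i+1,4i+2p-1)$. The lower limits printed
there as $\min(1,\cdot)$ should also read $\max(1,\cdot)$. Otherwise the two tables agree,
and our ranges of primes contain theirs.
\end{Rem}

\subsection{Exceptional cases}
Let $p$ be as in Theorem~\ref{MT}. That theorem and the splitting of $\SO(2l)$ show that each
group $H$ below is a product of blocks.
\begin{center}\small
$\begin{array}{|l|l|l|l|l|}\hline
\text{Type}&G/H&\text{degrees of }H&\cA&\cB\\ \hline
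G&G_2/\SO(4)&2,2&2&6\\
FI&F_4/\SU(2)\cdot\Sp(3)&2,2,4,6&2,4&8,12\\
FII&F_4/\Spin(9)&2,4,6,8&4&12\\
EI&E_6/\mathit{PSp}(4)&2,4,6,8&4&5,9,12\\
EII&E_6/\SU(2)\cdot\SU(6)&2,2,3,4,5,6&2,3,4&8,9,12\\
EIII&E_6/T^1\cdot\Spin(10)&1,2,4,5,6,8&1,4&9,12\\
EIV&E_6/F_4&2,6,8,12&\text{empty}&5,9\\
EV&E_7/(\SU(8)/\{\pm I\})&2,3,4,5,6,7,8&3,4,5,7&10,12,14,18\\
EVI&E_7/\SU(2)\cdot\Spin(12)&2,2,4,6,6,8,10&2,4,6&12,14,18\\
EVII&E_7/T^1\cdot E_6&1,2,5,6,8,9,12&1,5,9&10,14,18\\
EVIII&E_8/\mathit{Ss}(16)&2,4,6,8,8,10,12,14&4,6,8,10&18,20,24,30\\
EIX&E_8/\SU(2)\cdot E_7&2,2,6,8,10,12,14,18&2,6,10&20,24,30\\ \hline
\end{array}$
\end{center}

\subsubsection{Conditions {\rm(ii)} and {\rm(iii)}}
Condition (ii) is visible in the table. For (iii), look for $a\geq2$ such that $a$ and $a+p-1$
are degrees of $H$ while $a$ is not a degree of $G$. This happens only as follows:
\begin{itemize}
\item types $FII$, $EI$, $EIII$ with $p=5$, $a=4$, where (iii) asks for $B_8$;
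\item type $EVIII$ with $p=11$, $a=4$, where it asks for $B_{14}$ and $B_8$;
\item type $EIX$ with $p=13$, $a=6$, where it asks for $B_{18}$ and $B_{12}$.
\end{itemize}
All of these are blocks of $G$, by Theorem~\ref{MT}.

\subsubsection{Condition {\rm(i)}}
Many degrees need no calculation. The next lemma combines Venkov's finiteness
argument~\cite{Venkov} with a divisibility consideration of the kind familiar from
Springer's work on reflection groups~\cite{Springer}.

\begin{Lem}\label{finite}
If a common degree $d$ divides no other degree of $G$, then~\eqref{test} holds.
\end{Lem}

\begin{proof}
Map $H^*(BH;\F_p)$ onto $\F_p[z]$ by sending one generator of dimension $2d$ to $z$ and the
other generators to zero. The Serre spectral sequence of $G/H\to BH\to BG$ shows that
$H^*(BH;\F_p)$ is a finitely generated module over the noetherian ring $H^*(BG;\F_p)$. Hence
so is $\F_p[z]$, and some generator of $H^*(BG;\F_p)$ has nonzero image there. Its dimension
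is a multiple of $2d$, so it equals $2d$. Its image is then a nonzero scalar multiple of $z$,
which is indecomposable.
\end{proof}

This leaves $d=2$ for all groups, $d=6$ for $F_4,E_6,E_7$, and $d=8,12$ for $E_8$. Let $V$ be
the irreducible representation of dimension $7,26,27,56,248$ of $G_2,F_4,E_6,E_7,E_8$
respectively. Let $s_d(V)=d!\ch_d(V)\in H^{2d}(BG)$ be the sum of the $d$th powers of its
weights. It suffices to find a homomorphism $K\to H$ for which $s_d(V)$ becomes
indecomposable in $H^*(BK;\F_p)$. Calculations of this type are well known: the
multipliers below are higher Dynkin indices~\cite{OP}, and much fuller calculations for spin
subgroups appear in~\cite{HKMO}.

Let $K$ be a classical group with defining representation $U$, and let $d>0$ be even. For a
spin group, let $\pm t_j$ be the nonzero weights of $U$, and let $\Delta_\delta$ denote any sum
of spin or half-spin representations of total dimension $\delta$. We work modulo decomposables
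and, for an even spin group, modulo the Euler class. The quotient is torsion free, so we may
compute rationally. With $\Psi^2$ the Adams operation, we have
\[
\ch\Lambda^2U=\tfrac12\bigl((\ch U)^2-\ch\Psi^2U\bigr),\qquad
\ch\Delta_\delta\equiv\delta\prod_j\cosh\tfrac{t_j}{2}\equiv
\delta\Bigl(1+\sum_j\log\cosh\tfrac{t_j}{2}\Bigr).
\]
Writing $\log\cosh(t/2)=\sum_d2\beta_d\,t^d/d!$, we obtain
\[
s_d(\Lambda^2U)\equiv(\dim U-2^{d-1})\,s_d(U),\qquad
s_d(\Delta_\delta)\equiv\delta\beta_d\,s_d(U),
\]
where $\beta_2=\beta_6=\frac18$, $\beta_8=-\frac{17}{32}$ and $\beta_{12}=-\frac{691}{16}$.

The next table lists the standard branching rules~\cite{Adams,MP}, ignoring trivial summands
and complex conjugation, neither of which affects $s_d$. It also lists the resulting
integers $\mu_d$ with $s_d(V|_K)\equiv\mu_d\,s_d(U)$. In the first row, $K$ is the long root factor.
\begin{center}\small\renewcommand{\arraystretch}{1.1}
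$\begin{array}{|l|l|l|l|l|}\hline
\text{Type}&K&V|_K&d&\mu_d\\ \hline
G&\SU(2)&2U&2&2\\
FI&\Sp(3)&\Lambda^2U+2U&2,6&6,\,-24\\
EI&\Sp(4)&\Lambda^2U&2,6&6,\,-24\\
EII&\SU(6)&\Lambda^2U+2U&2,6&6,\,-24\\
EV&\SU(8)&2\Lambda^2U&2,6&12,\,-48\\
FII,\ EIII,\ EIV&\Spin(9)&U+\Delta_{16}&2,6&3,\,3\\
EVI,\ EVII&\Spin(9)&2U+\Delta_{32}&2,6&6,\,6\\
EVIII&\Spin(16)&\Lambda^2U+\Delta_{128}&2,8,12&30,\,-180,\,-7560\\
EIX&\Spin(12)&\Lambda^2U+4U+\Delta_{128}&2,8&30,\,-180\\ \hline
\end{array}$
\end{center}
In every entry $d$ and $\mu_d$ are prime to $p$; recall that $p\ge11$ for $E_8$, and note that
$7560=2^3\cdot3^3\cdot5\cdot7$. Moreover $s_d(U)\equiv-d\,c_d(U)$, and $c_d(U)$ is one of the
standard polynomial generators of $H^*(BK)$. This proves~\eqref{test} in these degrees.

Only $d=12$ in type $EIX$ remains. Restrict classes of $H^*(BH;\F_p)$ to the maximal torus of
$\Spin(12)$, and evaluate the resulting polynomials in $t_1,\dots,t_6$ at
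\[
v=(1,i,0,0,0,0)\in\overline{\F}_p^{\,6},\qquad i^2=-1.
\]
The Weyl group element $(t_1,t_2,t_3)\mapsto(t_2,-t_1,-t_3)$ sends $v$ to $iv$, so invariant
polynomials of degrees $2$ and $6$ vanish at $v$. The other degrees of $H$ are at least $8$.
Hence every decomposable class in $H^{24}(BH;\F_p)$ vanishes at $v$. The nonzero values at $v$
of the weights of $\Lambda^2U+4U+\Delta_{128}$ are $4$ of the form $\pm1\pm i$, $48$ fourth roots
of unity, and $128$ of the form $(\pm1\pm i)/2$. So $s_{12}(V)$ takes the value
\[
4(-4)^3+48+128\left(-\tfrac14\right)^3=-210,
\]
which is nonzero for $p\ge11$. Thus (i) holds in all cases, and Theorem~\ref{main} gives the
decompositions below. The last column is justified in Section~\ref{sec:exp}.

\begin{Thm}\label{exceptional}
The loop spaces of the exceptional symmetric spaces have the following $p$-local homotopy
types and $p$-primary homotopy exponents.
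\begin{center}\footnotesize\renewcommand{\arraystretch}{1.25}
$\begin{array}{|l|l|l|l|}\hline
\text{Type}&p&\Omega(G/H)&\text{Exponent}\\ \hline
G&\ge5&S^3\times\Omega S^{11}&p^5\\ \hline
FI&5&S^3\times S^7\times\Omega B(15,23)&\le5^{12}\\
&\ge7&S^3\times S^7\times\Omega S^{15}\times\Omega S^{23}&p^{11}\\ \hline
FII&\ge5&S^7\times\Omega S^{23}&p^{11}\\ \hline
EI&5&S^7\times\Omega B(9,17)\times\Omega S^{23}&5^{11}\\
&\ge7&S^7\times\Omega S^9\times\Omega S^{17}\times\Omega S^{23}&p^{11}\\ \hline
EII&5&S^3\times S^5\times S^7\times\Omega S^{17}\times\Omega B(15,23)&\le5^{12}\\
&\ge7&S^3\times S^5\times S^7\times\Omega S^{15}\times\Omega S^{17}\times\Omega S^{23}&p^{11}\\ \hline
EIII&\ge5&S^1\times S^7\times\Omega S^{17}\times\Omega S^{23}&p^{11}\\ \hline
EIV&5&\Omega B(9,17)&\le5^9\\
&\ge7&\Omega S^9\times\Omega S^{17}&p^8\\ \hline
EV&\ge11&S^5\times S^7\times S^9\times S^{13}\times\Omega S^{19}\times\Omega S^{23}
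\times\Omega S^{27}\times\Omega S^{35}&p^{17}\\ \hline
EVI&\ge11&S^3\times S^7\times S^{11}\times\Omega S^{23}\times\Omega S^{27}\times\Omega S^{35}&p^{17}\\ \hline
EVII&\ge11&S^1\times S^9\times S^{17}\times\Omega S^{19}\times\Omega S^{27}\times\Omega S^{35}&p^{17}\\ \hline
EVIII&11&S^7\times S^{11}\times S^{15}\times S^{19}\times\Omega S^{35}\times\Omega S^{47}
\times\Omega B(39,59)&\le11^{30}\\
&13&S^7\times S^{11}\times S^{15}\times S^{19}\times\Omega S^{39}\times\Omega S^{47}
\times\Omega B(35,59)&\le13^{30}\\
&\ge17&S^7\times S^{11}\times S^{15}\times S^{19}\times\Omega S^{35}\times\Omega S^{39}
\times\Omega S^{47}\times\Omega S^{59}&p^{29}\\ \hline
EIX&11&S^3\times S^{11}\times S^{19}\times\Omega S^{47}\times\Omega B(39,59)&\le11^{30}\\
&\ge13&S^3\times S^{11}\times S^{19}\times\Omega S^{39}\times\Omega S^{47}\times\Omega S^{59}&p^{29}\\ \hline
\end{array}$
\end{center}
\qed
\end{Thm}

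\section{Exponents}\label{sec:exp}

A space has $p$-primary homotopy exponent $p^r$ if $p^r$ is the largest order of a $p$-torsion
element in its homotopy groups. We deduce the exponents as in~\cite{KOT}. The sphere
$S^{2e-1}$ has exponent $p^{e-1}$~\cite{CMN,Gray}, and a space $B_d$ with upper degree $e$ has
exponent at most $p^{e}$~\cite[Proposition 1.4]{DT}.

Each decomposition above is a product of blocks and looped blocks, once $\Omega S^{2n}$ is
written as $S^{2n-1}\times\Omega S^{4n-1}$. Let $e$ be the largest degree of these blocks. A
block whose degrees are less than $e$ has exponent at most $p^{e-1}$. So $G/H$ has exponent
exactly $p^{e-1}$ if $e$ occurs only in spheres, and at most $p^e$ otherwise. This gives the last
column of Theorem~\ref{exceptional}.

The same rule applies to Theorem~\ref{classical}. There it gives smaller values than those
printed in~\cite[Theorem 7.3]{KOT}; for instance, the exponent in type $AIII$ is $p^{n-1}$.

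\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago
Press, 1996.

\bibitem{Beben} P.~Beben, \emph{$p$-primary homotopy decompositions of looped Stiefel manifolds
and their exponents}, Algebr. Geom. Topol. \textbf{10} (2010), 1089--1106.

\bibitem{Borel} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces
homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{BS} A.~Borel and J.-P. Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod},
Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{CMN} F.~R. Cohen, J.~C. Moore and J.~A. Neisendorfer, \emph{The double suspension and
exponents of the homotopy groups of spheres}, Ann. of Math. \textbf{110} (1979), 549--565.

\bibitem{CN} F.~R. Cohen and J.~A. Neisendorfer, \emph{A construction of $p$-local $H$-spaces},
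Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 351--359.

\bibitem{DM} D.~M. Davis and M.~Mahowald, \emph{Three contributions to the homotopy theory of the
exceptional Lie groups $G_2$ and $F_4$}, J. Math. Soc. Japan \textbf{43} (1991), 661--671.

\bibitem{DT} D.~M. Davis and S.~D. Theriault, \emph{Odd-primary homotopy exponents of compact
simple Lie groups}, Geom. Topol. Monogr. \textbf{13} (2008), 195--201.

\bibitem{Gray} B.~Gray, \emph{On the sphere of origin of infinite families in the homotopy groups
of spheres}, Topology \textbf{8} (1969), 219--232.

\bibitem{GZ} J.~Grbi\'c and H.~Zhao, \emph{Homotopy exponents of some homogeneous spaces},
Q. J. Math. \textbf{62} (2011), 953--976.

\bibitem{Harris} B.~Harris, \emph{On the homotopy groups of the classical groups}, Ann. of Math.
\textbf{74} (1961), 407--413.

\bibitem{HKMO} S.~Hasui, D.~Kishimoto, T.~Miyauchi and A.~Ohsita, \emph{Samelson products in
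quasi-$p$-regular exceptional Lie groups}, arXiv:1703.06658.

\bibitem{KOT} S.~Kaji, A.~Ohsita and S.~Theriault, \emph{Mod $p$ decompositions of the loop spaces
of compact symmetric spaces}, Algebr. Geom. Topol. \textbf{15} (2015), 1771--1811;
arXiv:1409.7958. All numbering and comparisons refer to the arXiv text.

\bibitem{MP} W.~G. McKay and J.~Patera, \emph{Tables of dimensions, indices, and branching rules
for representations of simple Lie algebras}, Marcel Dekker, 1981.

\bibitem{MNT} M.~Mimura, G.~Nishida and H.~Toda, \emph{Mod $p$ decomposition of compact Lie
groups}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 627--680.

\bibitem{MT} M.~Mimura and H.~Toda, \emph{Cohomology operations and the homotopy of compact Lie
groups I}, Topology \textbf{9} (1970), 317--336.

\bibitem{OP} S.~Okubo and J.~Patera, \emph{General indices of representations and Casimir
invariants}, J. Math. Phys. \textbf{25} (1984), 219--227.

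\bibitem{Serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of
Math. \textbf{58} (1953), 258--294.

\bibitem{Springer} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent.
Math. \textbf{25} (1974), 159--198.

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math.
Studies 49, Princeton University Press, 1962.

\bibitem{Venkov} B.~B. Venkov, \emph{Cohomology algebras for some classifying spaces}, Dokl. Akad.
Nauk SSSR \textbf{127} (1959), 943--944.

\end{thebibliography}

\end{document}
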